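\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}

\title{Exact dimensions of vector-valued modular forms\\ for almost all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
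\maketitle

\begin{abstract}
Gannon's index formula gives the dimension of a space of vector-valued modular forms (vvmf) for the modular group up to a correction term, and he showed that at least one exponent is bijective. We prove that for every irreducible multiplier, of any rank, almost every exponent with the correct trace is bijective. More generally, for every multiplier, reducible and logarithmic ones included, we find an exact dimension formula which holds in all weights at once for almost every exponent. The number of exceptions obeys a power-saving bound depending only on the rank. There can be infinitely many exceptions in each rank $\ge 6$, and the theorem fails for the subgroup of index 2.
\end{abstract}

\section{Introduction}

A classical modular form of weight $12k$ for $\Gamma=\mathrm{SL}_2(\Z)$ is determined by its first $k+1$ Fourier coefficients, and these can be chosen freely. So for scalar forms, counting conditions always gives the right dimension. For a vvmf with a multiplier $\rho$ of rank $d$, we can bound the order of each component separately. The bounds form a diagonal matrix $\lambda$, the \emph{exponent}, and define a space $\cM^\lambda_w(\rho)$ in each weight $w$. We ask whether counting conditions still gives its dimension.

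Gannon \cite[Theorems 3.2 and 3.5]{Ga} proved the index formula
\begin{equation}\label{index}
\dim\cM^\lambda_w(\rho)-\dim\cM^{1_d-\lambda}_{2-w}(\rho^*)=c_{(\rho,w)}+d-\Tr\lambda
\end{equation}
when $T=\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is diagonal. Here $c_{(\rho,w)}$ is an explicit constant. He also proved that some exponent is \emph{bijective}, meaning that each principal part relative to it belongs to exactly one weakly holomorphic vvmf. A bijective exponent has trace $c_{(\rho,w)}$. Bantay and Gannon \cite{BG} had asserted the converse for indecomposable $\rho$. That assertion is withdrawn in \cite{Ga}, where it is proved for irreducible $\rho$ of rank $d<6$.

Since then, \eqref{index} has been identified with Riemann--Roch on the modular orbifold \cite{CF}, and arbitrary exponents have been used to study Jacobi forms \cite{LWZ}. The two terms on its left side have been separated in several situations: for irreducible $\rho$ of rank $<6$ \cite{Ma,Ga}; for unitary $\rho$ with the standard exponent, in integer weights other than 1 \cite{Ba,CF}; and for irreducible $\rho$ with the standard exponent, outside the range $1-d\le w-\frac{12}{d}\Tr\lambda\le d-11$ \cite{FM}. Finding bijective exponents is a case of the Riemann--Hilbert problem, and the methods of Bolibruch and Kostov \cite{Bo,Ko} (see also \cite{GS,CC}) produce many of them. We know of no earlier result showing that a typical exponent is bijective for an arbitrary irreducible $\rho$ of rank $\ge6$.

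We prove that the assertion of \cite{BG} holds for a density-one set of exponents, for every irreducible $\rho$. This is a special case of the formula
\[
\dim\cM^\lambda_w(\rho)=\max_W\,\{c_{(W,w)}+\dim W-\Tr_W\lambda\},
\]
where $W$ runs over the subrepresentations of $\rho$ and $\Tr_W\lambda$ is the trace of the exponent induced on $W$. Theorem \ref{main} establishes it for every $\rho$ and almost every $\lambda$, in all weights simultaneously. The multiplier need not be generic, unitary or semisimple, and $T$ need not be diagonalisable.

Bijective exponents give points on a variety of Fuchsian systems \cite{BG}, and these points are related by Schlesinger transformations \cite{JM}. If there were too many exceptional exponents, a descent like the one used for the dynamical Mordell--Lang problem \cite{BGT} would give an algebraic family of systems with a periodic pattern of exceptions. The main new step is to rule out such families. We show that the pattern is symmetric under the reflection in any resonance hyperplane along which logarithms appear. Then we use the $p$-curvature to find two such hyperplanes which are parallel and a large prime distance apart. The resulting symmetry is incompatible with the existence of exceptions.

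Section 2 sets up the notation, and Section 3 states and proves the theorem. Section 4 shows that neither the exceptions nor the restriction on the group can simply be dropped.

\section{Elementary remarks}

\subsection{Definitions}

Write $q=e^{2\pi\Ii\tau}$, $z=J(\tau)/1728$ and $t=1/z$, where $J=q^{-1}+744+\cdots$. The elliptic points of order 2 and 3 lie over $z=1$ and $z=0$. We identify diagonal matrices with vectors, so $1_d=e_1+\cdots+e_d$. For $n\in\Z^d$ put $|n|=\max_i|n_i|$, and let $\Z^d_0$ be the sublattice $\Tr n=0$.

An \emph{admissible} multiplier system $(\rho,w)$ consists of a weight $w\in\C$ and a multiplier $\rho=\upsilon_w\otimes\rho_0$, where $\upsilon_w$ is the multiplier of $\Delta^{w/12}$ and $\rho_0$ is a representation of $\mathrm{PSL}_2(\Z)$ on $\C^d$. Then $(\rho,w+2k)$ is also admissible for each $k\in\Z$. Division by $\Delta^{w/12}$ reduces any question about a single weight to weight 0. Let $\alpha_j$ and $\beta_j$ be the multiplicities of $e^{2\pi\Ii j/2}$ and $e^{2\pi\Ii j/3}$ in the local monodromies of $\rho_0$ about $z=1$ and $z=0$ respectively, and put
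\[
c_{(\rho,w)}=\frac{wd}{12}-\frac{\alpha_1}{2}-\frac{\beta_1+2\beta_2}{3}.
\]
This number is additive in exact sequences, and
\begin{equation}\label{cbound}
c_{(\rho,w)}-\tfrac{wd}{12}\in\tfrac16\Z\cap[-\tfrac{7d}{6},0].
\end{equation}

Throughout, we fix a basis $e_i$ in which $T=T_se^{2\pi\Ii N}$, where $T_s$ is diagonal and $N$ is nilpotent and commutes with $T_s$.

\begin{definition}
An \emph{exponent} is a diagonal matrix $\lambda$ such that $e^{2\pi\Ii\lambda}=T_s$, and $\lambda_j-\lambda_i\ge0$ whenever $N_{ij}\ne0$. Put
\[
\cL_\lambda=q^Nq^\lambda\,\C[[q]]^d\ \subset\ \cF=q^Nq^\lambda\,\C((q))^d .
\]
Let $\cM^!_w(\rho)$ be the space of vvmf which are holomorphic in the upper half-plane and have their expansions in $\cF$, and let $\cM^\lambda_w(\rho)=\cM^!_w(\rho)\cap\cL_\lambda$. We call $\lambda$ \emph{bijective} if the principal part map $\cP_\lambda:\cM^!_w(\rho)\to\cF/\cL_{\lambda+1_d}$ is an isomorphism.
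\end{definition}

For $N=0$ these are the notions of \cite{Ga}. The condition involving $N$ says that $q^{-\lambda}Nq^\lambda$ is holomorphic at $q=0$. It implies that $\cL_\lambda$ is stable under $q\frac{\dd}{\dd q}$, and that $\cL_\lambda=t^Nt^\lambda\C[[t]]^d$. If $N$ is triangular, it holds on a cone of positive density.

For a subrepresentation $W\subseteq\C^d$, define $\Tr_W\lambda$ to be the largest of the sums $\sum_{i\in I}\lambda_i$ for which the coordinate projection $W\to\C^I$ is an isomorphism. (These sums differ by integers.) Put
\[
\chi_w(W,\lambda)=c_{(W,w)}+\dim W-\Tr_W\lambda,
\]
and write $\chi_w(\rho,\lambda)$ when $W=\C^d$.

To interpret this, order the $e_i$ by increasing $\mathrm{Re}\,\lambda_i$, breaking ties by index. Then $W$ has an echelon basis $f_i$, $i\in I(W)$, where $f_i$ is $e_i$ plus a combination of earlier basis vectors with the same $T_s$-eigenvalue. The set $I(W)$ depends only on $W$ and the order, and $\Tr_W\lambda=\sum_{i\in I(W)}\lambda_i$. For a chain of subrepresentations, the echelon bases can be taken to be nested. Replacing the $e_i$ by these $f_i$ makes each member of the chain a coordinate subspace, and does not change $\cL_\lambda$ for any $\lambda$ inducing the given order. So on a subquotient $Q=W'/W$ we get an exponent $\lambda_Q=(\lambda_i)_{i\in I(W')\setminus I(W)}$, whose lattice is the image of the $W'$-valued part of $\cL_\lambda$. The trace of an exponent is the order in $q$ of the determinant of its lattice. Hence $\Tr_{W''/W}\lambda_Q=\Tr_{W''}\lambda-\Tr_W\lambda$ for $W\subseteq W''\subseteq W'$.

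\subsection{Splitting indices}

The first lemma is standard; for diagonal $T$ compare \cite[Theorem 3.3]{Ga}.

\begin{lemma}\label{split}
Let $(\rho,w)$ be admissible and let $\lambda$ be an exponent.

\noindent\textbf{(a)} There are a $\C[z]$-basis $F_1,\dots,F_d$ of $\cM^!_w(\rho)$ and integers $a_1\ge\dots\ge a_d$ such that the $z^{a_i}F_i$ form a $\C[[q]]$-basis of $\cL_\lambda$. We have $\sum_ia_i=c_{(\rho,w)}-\Tr\lambda$ and
\[
\dim\cM^\lambda_w(\rho)=\sum_i\max\{0,a_i+1\},\qquad \dim\mathrm{coker}\,\cP_\lambda=\sum_i\max\{0,-a_i\}.
\]
\textbf{(b)} Let $w=0$, and let the columns of $\Phi$ be any $\C[z]$-basis of $\cM^!_0(\rho)$. Then $\Phi^{-1}\dd\Phi/\dd z$ is rational, and in $\C$ it has at most simple poles, at $1$ and $0$. Its residues $A_2,A_3$ there are diagonalisable, with eigenvalues in $\{0,\frac12\}$ and $\{0,\frac13,\frac23\}$ respectively.
\end{lemma}

\begin{proof}
Take $w=0$. A function transforming by $\rho$ is a section of the flat bundle on $\C\setminus\{0,1\}$ with monodromy $\rho$. It is holomorphic at the elliptic points iff it is bounded near them. This means that it is a section of Deligne's logarithmic extension, whose residues have eigenvalues in $[0,1)$ \cite[II.5.4]{De}. The convergent elements of $\cL_\lambda$ extend this bundle over $z=\infty$, and the Birkhoff--Grothendieck theorem splits the result as $\bigoplus\cO(a_i)$. This gives the basis, the two dimensions, and (b). Finally, $\det\Phi$ is a constant times $(z-1)^{\Tr A_2}z^{\Tr A_3}$, so its order in $q$ is $c_{(\rho,0)}$. This gives $\sum a_i$.
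\end{proof}

We call the $a_i$ the \emph{indices} of $\lambda$ at weight $w$. Thus $\lambda$ is bijective iff all its indices vanish, and adding $1_d$ to $\lambda$ lowers each index by 1. We always have $\dim\cM^\lambda_w(\rho)\ge\max\{0,\chi_w(\rho,\lambda)\}$. Call $\lambda$ \emph{normal} at weight $w$ if equality holds. Normality fails exactly when $a_1\ge0$ and $a_d\le-2$.

The \emph{slope} of a nonzero subquotient $Q$ is $\Tr\lambda_Q/\dim Q$. Slopes lie in $\frac w{12}+\mathbb{Q}$, so they can be compared. Call $\lambda$ \emph{semistable} if no nonzero subrepresentation has smaller slope than $\rho$. This is semistability of a filtered local system \cite{Si}, and it is automatic for irreducible $\rho$. The next lemma is a version of Bolibruch's bound on splitting types; see \cite{Bo,GS}.

\begin{lemma}\label{gap}
\textbf{(a)} If $r=d$ or $a_r\ge a_{r+1}+2$, then $a_1+\dots+a_r=c_{(W,w)}-\Tr_W\lambda$ for some subrepresentation $W$ of dimension $r$.

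\noindent\textbf{(b)} If $\lambda$ is semistable, then $|a_i+\frac1d\Tr\lambda-\frac w{12}|\le2d^2$ for all $i$.
\end{lemma}

\begin{proof}
Take $w=0$. The operator $\partial=z(z-1)\frac{\dd}{\dd z}$ preserves $\cM^!_0(\rho)$ and maps $\cL_\lambda$ into $z\cL_\lambda$. So the coefficient of $F_j$ in $\partial F_i$ is a polynomial of degree $\le1+a_j-a_i$. Under the hypothesis of (a), the module spanned by $F_1,\dots,F_r$ is therefore $\partial$-stable. Hence the values of these forms span a constant subspace $W$ of dimension $r$, which is $\rho$-stable. The forms $F_1,\dots,F_r$ are a basis for $W$ as in Lemma \ref{split}(a), and (a) follows.

For (b), put $s=\frac1d\Tr\lambda$ and take the least $r$ to which (a) applies. Semistability and \eqref{cbound} give $a_1+\dots+a_r\le-rs$, while $a_i\ge a_1-i+1$ for $i\le r$. So $a_1+s\le(d-1)/2$. Since $\sum_i(a_i+s)\ge-7d/6$, we also get $a_d+s\ge-7d/6-(d-1)^2/2\ge-2d^2$.
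\end{proof}

\subsection{Fuchsian data}

In this subsection $w=0$, $d\ge2$ and $c=c_{(\rho,0)}$. Write $\theta=t\frac{\dd}{\dd t}$. Let $\mu$ be a bijective exponent with distinct entries. There is a unique basis matrix of $\cM^!_0(\rho)$ of the form $\Xi_\mu=t^Nt^\mu G$ with $G=1_d+G_1t+G_2t^2+\cdots$. The matrix $\Xi_\mu^{-1}\theta\Xi_\mu$ takes the value $\mu$ at $t=0$. By Lemma \ref{split}(b) it equals $\mu-A_2t/(1-t)$, and $\mu+A_2=-A_3$. So $x(\mu):=(\mu,A_2)$ is a point of the affine variety
\[
\cV=\{(\lambda,A):\ \lambda\in\fh,\ \ A(2A-1)=0,\ \ (\lambda+A)(\lambda+A+\tfrac13)(\lambda+A+\tfrac23)=0\},
\]
where $\fh\cong\C^{d-1}$ is the space of diagonal matrices of trace $c$. These equations are the spectral condition of \cite{BG}. The variety $\cV$ depends only on $d$ and $c$. Since $2A$ is idempotent, $\dim\cV\le d^2/2+d-1\le d^2$.

For any point $x=(\lambda,A)$ of $\cV$, over any field $K\supseteq\C$, consider the equation
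\begin{equation}\label{ode}
\theta G+\lambda G=GB,\qquad B=\lambda-\frac{At}{1-t},\qquad G_0=1_d.
\end{equation}
It amounts to the following recursion, in which different rows do not interact:
\begin{equation}\label{rec}
(k+\lambda_i-\lambda_j)(G_k)_{ij}=-\sum_{l=0}^{k-1}(G_lA)_{ij}\qquad(k\ge1).
\end{equation}
Call $x$ (or $\lambda$) \emph{$R$-nonresonant} if no $\lambda_i-\lambda_j$ with $i\ne j$ is an integer in $[-R,R]$. In that case \eqref{rec} determines $G_1,\dots,G_R$. For $n\in\Z^d$ put
\[
H_x(n)=\{f\in K[z]^d:\ t^{-n}Gf\in K[[t]]^d\},\qquad h_x(n)=\dim_KH_x(n).
\]
Such an $f$ has degree $\le|n|$, and the conditions on it involve only the $G_k$ with $k<2|n|$. So $h_x(n)$ is defined on the $2|n|$-nonresonant points, where it is the corank of a matrix of regular functions. In particular it is upper semicontinuous.

If $\mu$ is $R$-nonresonant, then $t^{-\mu}Nt^\mu\equiv0\bmod t^{R+1}$, so the coefficients of $\Xi_\mu$ obey \eqref{rec} for $k\le R$. Hence
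\begin{equation}\label{hdim}
h_{x(\mu)}(n)=\dim\cM^{\mu+n}_0(\rho)\qquad\text{if $\mu$ is $2|n|$-nonresonant.}
\end{equation}
In this situation $\mu+n$ is normal iff $h_{x(\mu)}(n)$ equals
\[
h_{\min}(n):=\max\{0,d-\Tr n\}.
\]

By a \emph{dominant family} we mean an irreducible closed subvariety $Y\subseteq\cV$ with dense image in $\fh$. Its generic point is $R$-nonresonant for all $R$, and we write $h_Y$ for the function attached to that point. For $h=h_Y$ and $i\ne j$ we have
\begin{equation}\label{convex}
0\le h(n)-h(n+e_i)\le1,\qquad h(n)+h(n+e_i+e_j)\ge h(n+e_i)+h(n+e_j).
\end{equation}
The second inequality holds because $H(n+e_i)\cap H(n+e_j)=H(n+e_i+e_j)$ inside $H(n)$. Clearly $h=h_{\min}$ on the multiples of $1_d$. The first inequality then shows that $h\ge h_{\min}$ everywhere, with equality when all $n_i\ge1$ and when all $n_i\le1$.

\section{Main results}

\subsection{The dimension formula}

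For an integer $X\ge1$, a \emph{box of side $X$} is a set
\[
\{\lambda^0+n:\ n\in\Z^d_0,\ \ 0\le n_i<X\text{ for }i<d\},\qquad\text{where } e^{2\pi\Ii\lambda^0}=T_s .
\]
It has $X^{d-1}$ elements, all of the same trace. When $T$ is diagonal they are all exponents.

\begin{theorem}\label{main}
For each $d$ there is a constant $C_d$ such that the following hold, with $\delta=4^{-d^2}$, for every admissible $(\rho,w)$ of rank $d$ and every box of side $X$.

\smallskip\noindent\textbf{(a)} All but at most $C_dX^{d-1-\delta}$ of the exponents $\lambda$ in the box satisfy
\begin{equation}\label{formula}
\dim\cM^\lambda_{w+2k}(\rho)=\max_W\,\{c_{(W,w+2k)}+\dim W-\Tr_W\lambda\}\qquad\text{for all }k\in\Z,
\end{equation}
where $W$ runs over all subrepresentations, including $0$ and $\C^d$.

\smallskip\noindent\textbf{(b)} A bijective exponent satisfies $\Tr\lambda=c_{(\rho,w)}$ and $\Tr_W\lambda\ge c_{(W,w)}$ for all $W$. Conversely, all but at most $C_dX^{d-1-\delta}$ of the exponents in the box which satisfy these conditions are bijective.

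\smallskip\noindent\textbf{(c)} In particular, if $\rho$ is irreducible and $T$ is diagonal, then in any box of trace $c_{(\rho,w)}$ the proportion of bijective exponents is at least $1-C_dX^{-\delta}$.
\end{theorem}

The bound depends neither on $\rho$ nor on the position of the box. For irreducible $\rho$, part (a) says that for almost every $\lambda$ the Hilbert--Poincar\'e series of $\bigoplus_k\cM^\lambda_{w+2k}(\rho)$ is $\sum_k\max\{0,\chi_{w+2k}(\rho,\lambda)\}x^{w+2k}$, the `tight' series of \cite[Section 3.4]{Ga}. The weights of the free generators over $\C[E_4,E_6]$ are then determined by $\alpha_j$, $\beta_j$ and $\Tr\lambda$.

The inequality $\ge$ in \eqref{formula} holds for every exponent, by Lemma \ref{split} applied to $W$. An exponent of trace $c_{(\rho,w)}$ is bijective iff $\cM^{\lambda+1_d}_w(\rho)=0$. So (b) and (c) follow from this inequality and (a), applied to $\lambda+1_d$. The rest of this section proves (a). Unless we say otherwise, implied constants depend only on $d$.

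\subsection{Logarithmic walls}

Let $d\ge3$ and let $Y$ be a dominant family. Let $U\subseteq Y$ be a nonempty affine open set which is smooth over $\fh$ and on which the $\lambda_i$ are distinct. Every small enough affine open set has these properties.

For $i\ne j$ and $k\ge1$, the \emph{wall} $(i,j;k)$ is the subscheme $k+\lambda_i-\lambda_j=0$ of $U$. It is smooth, possibly empty, and each of its components dominates the corresponding hyperplane of $\fh$. So at the generic point of a component, $k+\lambda_i-\lambda_j$ is the only one of the factors on the left of \eqref{rec} that vanishes. Call the wall \emph{logarithmic} if
\[
\nu_{ij}^k:=\sum_{l=0}^{k-1}(G_lA)_{ij}
\]
is nonzero at one of these generic points. This is the usual condition for the Frobenius method to produce a logarithm.

\begin{proposition}\label{walls}
For every sufficiently large prime $p$ there are $i\ne j$ and $0<k<p$ such that the walls $(i,j;k)$ and $(j,i;p-k)$ are both logarithmic.
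\end{proposition}

\begin{proof}
\emph{Reduction modulo $p$.} Choose a finitely generated ring $R_0\subset\C$ containing $\frac16$, and a smooth affine model $\cU\to\fh_{R_0}$ of $U\to\fh$ on which $A$ is regular and the $\lambda_i-\lambda_j$ are invertible. The image of $\cU$ is open. So it contains the locus $f\ne0$ for some nonzero $f\in R_0[\lambda_1,\dots,\lambda_{d-1}]$. After enlarging $R_0$, some coefficient of $f$ is a unit. Every large prime $p$ exceeds $d$ and $\deg f$ and admits a homomorphism $R_0\to\overline\F_p$. Fix such a homomorphism, and suppose that the conclusion fails for $p$.

On $\cU\otimes\overline\F_p$ put $\xi_a=\lambda_a^p-\lambda_a$. Since $c$ reduces into $\F_p$, we have $\sum_a\xi_a=0$. The solutions $(\lambda_1,\dots,\lambda_{d-1})$ of $\xi_1=\dots=\xi_{d-1}=1$ form a translate of $\F_p^{d-1}$. As $\deg f<p$, the polynomial $f$ does not vanish on all of them. So $\cU\otimes\overline\F_p$ has a point at which
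\begin{equation}\label{special}
(\xi_1,\dots,\xi_d)=(1,\dots,1,1-d).
\end{equation}
Let $Z$ be the component through this point, and $K$ its function field. It is smooth and dominant over $\fh_{\overline\F_p}$.

\smallskip
\emph{The $p$-curvature.} Let $\nabla g=\theta g-gB$, acting on row vectors. We use the following facts from \cite[Section 5]{Ka}. For a derivation $\partial$, the $p$-curvature $\psi(\partial)=\nabla(\partial)^p-\nabla(\partial^p)$ is linear over functions and commutes with the connection, and $\psi(\varphi\partial)=\varphi^p\psi(\partial)$ for any function $\varphi$.

Since $\theta^p=\theta$, the operator $\nabla-\nabla^p$ is right multiplication by a matrix $\Psi$ with entries in $\cO(Z)[t,(1-t)^{-1}]$. It satisfies $\theta\Psi=[\Psi,B]$. So the traces $\Tr\Psi^m$, and hence the coefficients of the characteristic polynomial, are rational functions of $s=t^p$. At $t=0$ we have $\Psi=\lambda^p-\lambda=\mathrm{diag}(\xi_a)$. At $t=\infty$ the matrix $\Psi$ is regular, with value $(\lambda+A)^p-(\lambda+A)$. This is 0, because $\lambda+A$ is diagonalisable with eigenvalues in $\F_p$.

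At $t=1$ put $u^2=1-t$, $E=2A$ and $u^E=1-E+uE$. Then $\nabla=-\frac t{2u}\nabla_u$, where $\nabla_ug=\frac{\dd g}{\dd u}+g\left(\frac{2u}{t}\lambda-\frac Eu\right)$, and
\[
\nabla_u(gu^E)=\Big(\frac{\dd g}{\dd u}+g\,\frac{2u}{t}\,u^E\lambda u^{-E}\Big)u^E .
\]
As $E$ is idempotent, $u\cdot u^E\lambda u^{-E}$ has no pole. So $\nabla_u$ preserves the lattice $K[[u]]^du^E$, and so does $\psi(\frac{\dd}{\dd u})=\nabla_u^p$. It follows that $\Tr\Psi^m$ has a pole of order $\le mp$ in $u$, that is, of order $\le m/2$ in $1-s=u^{2p}$. Together with the values at $0$ and $\infty$, this forces
\begin{equation}\label{traces}
\Tr\Psi=0,\qquad\Tr\Psi^2=\frac{\sigma_2}{1-s},\qquad\Tr\Psi^3=\frac{\sigma_3}{1-s},\qquad\text{where }\sigma_m=\sum_a\xi_a^m .
\end{equation}

Write $\det(y-\Psi)=Q_0(y)+Q_1(y)s+\cdots$, with $Q_m\in\cO(Z)[y]$. The $\xi_a$ are distinct in $K$. So $\Psi$ has eigenvalues $\xi_a+\gamma_as+\cdots$ in $K[[s]]$, where
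\begin{equation}\label{gamma}
\gamma_a=-\frac{Q_1(\xi_a)}{\prod_{b\ne a}(\xi_a-\xi_b)},\qquad\xi_a-\xi_b=\prod_{k=0}^{p-1}(k+\lambda_a-\lambda_b).
\end{equation}

\smallskip
\emph{The $\gamma_a$ are regular on $Z$.} The denominator in \eqref{gamma} has only simple zeros, along the divisors $k+\lambda_a-\lambda_b=0$ with $0<k<p$. As $Z$ is smooth, it suffices to show that $Q_1(\xi_a)$ vanishes at each generic point $\eta$ of such a divisor. This divisor is the reduction both of the wall $(a,b;k)$ and of the wall $(b,a;p-k)$. By assumption one of the two is not logarithmic; rename it $(i,j;k)$. Note that $\xi_a=\xi_i=\xi_j$ at $\eta$.

Let $\cW$ be the subscheme $k+\lambda_i-\lambda_j=0$ of $\cU$, with the functions $l+\lambda_i-\lambda_m$ ($1\le l<k$, $1\le m\le d$) inverted. It contains the image of $\eta$, and $\nu_{ij}^k$ is regular on it. It is smooth over $R_0$, so its coordinate ring embeds in that of the reduced scheme $\cW_\C$. There $\nu_{ij}^k$ vanishes. Hence $\nu_{ij}^k$ vanishes at $\eta$.

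This was the only obstruction to solving row $i$ of \eqref{rec} at $\eta$ in all degrees $<p$. So over the residue field of $\eta$ there is a row vector $g=e_i^t+O(t)$ with $\nabla g\equiv-\lambda_ig\bmod t^p$. It follows that
\[
g(\xi_i-\Psi)\equiv0\bmod t^p,\qquad\text{while}\qquad e_j^t(\xi_i-\Psi)\equiv0\bmod t .
\]
The vector $g$ and the $e_m^t$ with $m\ne i$ form a basis over the power series ring. So $t^{p+1}$ divides $\det(\xi_i-\Psi)$, which says that $Q_1(\xi_i)=0$ at $\eta$.

\smallskip
\emph{The contradiction.} The coefficients of $s$ in \eqref{traces} give identities of regular functions on $Z$:
\[
\sum_a\gamma_a=0,\qquad\sum_a\xi_a\gamma_a=\frac{\sigma_2}2,\qquad\sum_a\xi_a^2\gamma_a=\frac{\sigma_3}3 .
\]
At the point \eqref{special}, each $\xi_a$ satisfies $\xi_a^2+(d-2)\xi_a-(d-1)=0$. Multiply this equation first by $\gamma_a$ and then by $\xi_a$, and sum over $a$. We get
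\[
\tfrac13\sigma_3+\tfrac12(d-2)\sigma_2=0,\qquad\sigma_3+(d-2)\sigma_2=0 .
\]
So $(d-2)\sigma_2=0$. But $(d-2)\sigma_2=d(d-1)(d-2)$ at that point, and this is nonzero because $p>d\ge3$.
\end{proof}

\subsection{Periodic families}

Call $m\in\Z^d_0$ a \emph{period} of $Y$ if $h_Y(n+m)=h_Y(n)$ for all $n$.

\begin{theorem}\label{periodic}
Let $d\ge3$, and let $Y$ be a dominant family whose periods have finite index in $\Z^d_0$. Then $h_Y=h_{\min}$.
\end{theorem}

\begin{proof}
Write $h=h_Y$ and $K=\C(Y)$, and choose $\ell\ge1$ such that $\ell\Z_0^d$ consists of periods. If $|\Tr n|$ is large, then $n$ is congruent modulo $\ell\Z^d_0$ to a vector whose entries are all $\ge1$ or all $\le1$. So there is an $M$ with
\begin{equation}\label{far}
h(n)=h_{\min}(n)\qquad\text{for }|\Tr n|>M .
\end{equation}
Let $S$ be a finite set of representatives modulo $\ell\Z^d_0$ of the $n$ with $|\Tr n|\le M$, and let $R=2\max_{n\in S}|n|$. Choose $U$ as in Section 3.2, so small that each $x\in U$ is $R$-nonresonant and has $h_x=h$ on $S$.

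\smallskip
We claim that if the wall $(i,j;k)$ is logarithmic, then $h$ is invariant under the reflection $\mathsf{s}$ which replaces $(n_i,n_j)$ by $(n_j+k,n_i-k)$.

Let $\eta$ be a generic point of the wall at which $\nu_{ij}^k\ne0$. Its local ring $\cO\subset K$ is a discrete valuation ring with uniformiser $\varpi=k+\lambda_i-\lambda_j$. Let $\kappa$ be the residue field, and denote reduction by a bar. Since the wall meets $U$, we have $k>R$.

Let $g_a$ be the rows of $G$. For $a\ne i$ they have coefficients in $\cO$, by \eqref{rec}. Put $v=\varpi(G_k)_{ij}=-\nu_{ij}^k$, a unit of $\cO$, and
\[
\widetilde g=g_i-\frac v\varpi t^kg_j .
\]
By \eqref{ode}, $\theta\widetilde g+\lambda_i\widetilde g-\widetilde gB=-vt^kg_j$. The $j$th entry of the $t^k$-coefficient of $\widetilde g$ is 0. This equation determines all its other coefficients of positive degree recursively, with unit denominators. So $\widetilde g$ also has coefficients in $\cO$.

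Let $H'(n)$ be the space of $f\in\kappa[z]^d$ for which the orders in $t$ satisfy
\begin{gather*}
\mathrm{ord}\,\overline{\widetilde g}f\ge\min\{n_i,n_j+k\},\qquad\mathrm{ord}\,\overline g_jf\ge\max\{n_j,n_i-k\},\\
\mathrm{ord}\,\overline g_af\ge n_a\quad(a\ne i,j).
\end{gather*}
Visibly $H'(\mathsf{s}n)=H'(n)$. Suppose that $f\in\cO[z]^d$ lies in the space $H(n)$ of the generic point of $Y$. Then $\widetilde gf=g_if-(v/\varpi)t^kg_jf$ has order $\ge\min\{n_i,n_j+k\}$. Also $\varpi\widetilde gf+vt^kg_jf=\varpi g_if$ has order $\ge n_i$, and reducing gives $\mathrm{ord}\,\overline g_j\overline f\ge n_i-k$. So $\overline f\in H'(n)$. These reductions form a space of dimension $h(n)$, because $H(n)\cap\cO[z]^d$ is saturated. Therefore $h(n)\le\dim H'(n)$ for every $n$.

Now let $n\in S$. Then $k>2|n|$, so the minimum and maximum above are $n_i$ and $n_j$. Since $\widetilde g\equiv g_i\bmod t^k$, we get $H'(n)=H_\eta(n)$. Thus
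\[
h(\mathsf{s}n)\le\dim H'(\mathsf{s}n)=h_\eta(n)=h(n).
\]
The map $\mathsf{s}$ preserves traces and congruence modulo $\ell\Z^d_0$. So by periodicity and \eqref{far}, $h(\mathsf{s}n)\le h(n)$ for all $n$. As $\mathsf{s}$ is an involution, the claim follows.

\smallskip
Apply Proposition \ref{walls} with a prime $p\nmid\ell$. The reflections for the walls $(i,j;k)$ and $(j,i;p-k)$ compose to the translation by $p(e_i-e_j)$, which is therefore a period. So is $\ell(e_i-e_j)$, and hence so is $e_i-e_j$.

Now \eqref{convex} says that, for each $n$, the function $m\mapsto h(n+me_i)$ on $\Z$ is convex, with successive differences $0$ or $-1$. So its graph has at most one corner. By \eqref{far} it agrees with $h_{\min}(n+me_i)$ for large $|m|$, and hence for all $m$.
\end{proof}

\subsection{Counting exceptions}

We use three facts about an irreducible affine variety $Y$ \cite{He}. It is the common zero set of polynomials of degree $\le\deg Y$. The closure of a linear image of $Y$ has degree $\le\deg Y$. If $P$ is a polynomial which is nonzero on $Y$, the degrees of the components of $Y\cap\{P=0\}$ sum to at most $\deg Y\deg P$.

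\begin{lemma}\label{shift}
Let $Y$ be a dominant family, and suppose $m\in\Z^d_0$ is not a period of $Y$. There is a polynomial $P$ of degree $O(|m|^2\deg Y)$, not identically zero on $Y$, with the following property. If $\mu$ and $\mu+m$ are bijective exponents with distinct entries, and $x(\mu)$ and $x(\mu+m)$ both lie in $Y$, then $P(x(\mu))=0$.
\end{lemma}

\begin{proof}
Put $R=2|m|+2$ and $D=\prod_{i\ne j}\prod_{k=0}^R(k+\lambda_i-\lambda_j)$. By \eqref{rec}, the entries of $DG_k$ for $k\le R$ are polynomials of degree $O(|m|)$. At a point $x=(\lambda,A)$ with $D(x)\ne0$, consider the linear system
\begin{equation}\label{schl}
G':=t^{-m}G\,\Pi=1_d+O(t)
\end{equation}
for a matrix polynomial $\Pi(z)$, necessarily of degree $\le|m|$. Given a solution, define $x'=(\lambda',A')$ by
\[
\lambda'=\lambda+m,\qquad A'_{ij}=-(1+\lambda'_i-\lambda'_j)(G'_1)_{ij}.
\]
This involves only $G_0,\dots,G_R$. The columns of solutions of the homogeneous system are the elements of $H_x(m+1_d)$. If $x=x(\mu)$ as in the statement and $D(x)\ne0$, then $\Pi=\Xi_\mu^{-1}\Xi_{\mu+m}$ is the unique solution, and $x'=x(\mu+m)$.

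If $h_Y(m+1_d)>0$, then by semicontinuity \eqref{schl} has a unique solution at no point of $Y$ with $D\ne0$. So $P=D$ will do.

Suppose instead that $h_Y(m+1_d)=0$, and let $x$ be the generic point of $Y$. Since $h_Y(m)\ge d$, the map sending $f\in H_x(m)$ to the constant term of $t^{-m}Gf$ is bijective. So \eqref{schl} has a unique solution. The polynomial $\det\Pi$ is $1+O(t)$, so it equals 1. We have $\theta G'+\lambda'G'=G'B'$ for $B'=\Pi^{-1}(B\Pi+\theta\Pi)$. This matrix takes the value $\lambda'$ at $t=0$, and its only possible pole is a simple one at $t=1$. Comparing coefficients of $t$ gives $B'=\lambda'-A't/(1-t)$. So $G'$ is the series attached to $x'$, and $h_{x'}(n)=h_x(n+m)$ for all $n$.

The same construction with $-m$ recovers $x$ from $x'$, so the coordinates of $x'$ generate $\C(Y)$. If $x'$ satisfied the equations of $Y$, it would therefore be a generic point of $Y$, and $m$ would be a period. So some polynomial $P_0$ of degree $\le\deg Y$ vanishes on $Y$ but not at $x'$.

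Multiply \eqref{schl} by $D$, and choose a square subsystem in all the unknowns whose determinant $D_1$ is nonzero on $Y$. There are $O(|m|)$ unknowns. By Cramer's rule, $DD_1$ and the coordinates of $DD_1x'$ are given by polynomials in $x$ of degree $O(|m|^2)$. Take $P=(DD_1)^{1+\deg P_0}P_0(x')$.
\end{proof}

The next proof is a quantitative form of the Noetherian induction in \cite{BGT}. The power saving comes from the polynomial degree bound in Lemma \ref{shift}.

\begin{proposition}\label{count}
Given $d$ and an integer $M\ge1$, there is a constant $C$ with the following property. For every admissible $(\rho,w)$ of rank $d$, a box of side $X$ contains at most $CX^{d-1-\delta}$ exponents which, at weight $w$, are not normal and have all $|a_i|\le M$.
\end{proposition}

\begin{proof}
Take $w=0$, and let constants depend on $d$ and $M$. For $d=1$ every exponent is normal. For $d=2$ a non-normal exponent has $a_1\ge a_2+2$. By Lemma \ref{gap}(a) one of its entries is bounded, so the box contains $O(1)$ of them. From now on $d\ge3$.

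\smallskip
\emph{Moving to a bijective exponent.} Let $R$ be a large constant. Only $O(X^{d-2})$ elements of the box fail to be $R$-nonresonant, and we discard them. Let $\lambda$ be one of the remaining exponents to be counted. All the bounded shifts of $\lambda$ used below are exponents, since $R$ is large.

The indices of $\mu=\lambda-M1_d$ are nonnegative, with sum at most $2dM$. Suppose that one of them is positive. Then $z^{a_1-1}F_1$ lies in $\cL_{\mu+1_d}$ but not in $\cL_{\mu+2\cdot1_d}$, so for some $j$ it is not in $\cL_{\mu+e_j+1_d}$. Replacing $\mu$ by $\mu+e_j$ lowers both $\dim\ker\cP_\mu$ and the sum of the indices by 1. So $\cP_\mu$ stays surjective, and the indices stay nonnegative. After at most $2dM$ steps we reach a bijective exponent $\mu=\lambda-b$ with $|b|\le2dM$.

By \eqref{hdim}, $x(\mu)$ lies in the Zariski closure $\Theta_b\subseteq\cV$ of the set of $2|b|$-nonresonant points with $h_x(b)>h_{\min}(b)$. By \eqref{cbound} there are $O(1)$ pairs $(c,b)$. So the components of the varieties $\Theta_b$ form a finite list which does not depend on $\rho$.

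Fix $b$, and translate the box by $-b$. For an irreducible closed $Y\subseteq\Theta_b$, let $S(Y)$ be the set of bijective exponents $\mu$ in this box which have distinct entries and satisfy $x(\mu)\in Y$. Put
\[
\epsilon(Y)=|S(Y)|/X^{d-1},\qquad r(Y)=\epsilon(Y)/\deg Y\le1 .
\]
It suffices to show that $r(Y)=O(X^{-\delta})$.

\smallskip
\emph{The descent.} We claim that if $r(Y)>5/X$, then there is an irreducible closed $Y'\subsetneq Y$ with $r(Y)^4=O(r(Y'))$.

If $Y$ were not dominant, its image in $\fh$ would lie on a hypersurface of degree $\le\deg Y$. Such a hypersurface contains at most $X^{d-2}\deg Y$ points of the box, which would give $r(Y)\le1/X$. So $Y$ is dominant. Its generic point lies in $\Theta_b$, so $h_Y(b)>h_{\min}(b)$ by semicontinuity. By Theorem \ref{periodic}, there is an $i<d$ such that no positive multiple of $e_i-e_d$ is a period of $Y$.

Write $\epsilon=\epsilon(Y)$ and $L=\lceil4/\epsilon\rceil$, so that $L\le5/\epsilon\le X$. Cut each line of the box in the direction $e_i-e_d$ into at most $2X/L$ segments of at most $L$ points. There are at most $\epsilon X^{d-1}/2$ segments in all. So at least $\epsilon X^{d-1}/2$ elements of $S(Y)$ are followed by another one in the same segment. Hence there is an $m=l(e_i-e_d)$, with $1\le l<L$, such that $\mu+m\in S(Y)$ for at least $\epsilon^2X^{d-1}/10$ elements $\mu\in S(Y)$.

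By Lemma \ref{shift}, the corresponding points $x(\mu)$ lie in a proper hypersurface section $Y\cap\{P=0\}$. Its components $Y'$ satisfy
\[
\sum\epsilon(Y')\ge\epsilon^2/10,\qquad\sum\deg Y'=O\big(\epsilon^{-2}(\deg Y)^2\big).
\]
So one of them has $\epsilon^4/(\deg Y)^2=O(r(Y'))$, and the claim follows.

Each application of the claim lowers the dimension, and $\dim\cV\le d^2$. So after at most $d^2$ steps we reach a variety with $r\le5/X$. This gives $r(Y)^{4^{d^2}}=O(1/X)$, as required.
\end{proof}

\begin{corollary}\label{ss}
All but $O(X^{d-1-\delta})$ of the semistable exponents in a box of side $X$ are normal at every weight $w+2k$.
\end{corollary}

\begin{proof}
Suppose that a semistable $\lambda$ is not normal at the weight $w'$. Then $a_1\ge0>a_d$. Lemma \ref{gap}(b) gives $|\frac1d\Tr\lambda-\frac{w'}{12}|\le2d^2$, and then $|a_i|\le4d^2$ for all $i$. The trace is constant on the box, so only $O(1)$ weights $w'$ occur. Apply Proposition \ref{count} to each of them.
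\end{proof}

\subsection{Arbitrary multipliers}

For irreducible $\rho$, Corollary \ref{ss} is Theorem \ref{main}(a). The general case follows from a filtration of Harder--Narasimhan type.

\begin{proof}[Proof of Theorem \ref{main}(a)]
We treat separately the exponents inducing each of the $d!$ orders on the basis. Fix an order. For each subrepresentation $W$, and each set $I$ which equals $I(W')$ for some subrepresentation $W'\supsetneq W$, select one such $W'$ once and for all.

Given $\lambda$, define a chain $0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_r=\C^d$ by choosing $W_j$ so that the slope $s_j$ of $Q_j=W_j/W_{j-1}$ is as small as possible. This slope depends only on the sets $I(W_j)$ and $I(W_{j-1})$. So the minimum exists, and we can take $W_j$ to be one of the selected subrepresentations. Then the chain is determined by the sets $I(W_j)$, and only $O(1)$ chains occur. Fix one of them, together with nested echelon bases, and consider the exponents in the box which lead to it. By minimality, each $\lambda_{Q_j}$ is semistable and $s_1\le\dots\le s_r$.

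We discard two sets of exponents. The first consists of those for which some $\lambda_{Q_j}$ is not normal at some weight. If $r=1$, Corollary \ref{ss} bounds its size by $O(X^{d-1-\delta})$. If $r>1$, put $e=\dim Q_j<d$. The exponents $\lambda_{Q_j}$ lie in $O(X)$ boxes of side $dX$, and each comes from $O(X^{d-1-e})$ exponents $\lambda$. Corollary \ref{ss} for $Q_j$ gives the bound
\[
O(X\cdot X^{e-1-\delta}\cdot X^{d-1-e})=O(X^{d-1-\delta}).
\]
The second set consists of the exponents with $0\le s_{j+1}-s_j<2$ for some $j$. The difference $s_{j+1}-s_j$ is the difference of the averages of the $\lambda_i$ over two disjoint sets. It is a nonconstant affine function on each trace hyperplane, with one of $O(1)$ linear parts. So the second set has $O(X^{d-2})$ elements.

Let $\lambda$ be a remaining exponent, and let $w'\in w+2\Z$. By \eqref{cbound},
\[
\frac{\chi_{w'}(Q_j,\lambda_{Q_j})}{\dim Q_j}\in\Big(\frac{w'}{12}-s_j\Big)+\Big[-\frac16,1\Big].
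\]
These ratios therefore decrease with $j$. Let them be positive exactly for $j\le j_0$. Filtering $\cM^\lambda_{w'}(\rho)$ by the subspaces of $W_j$-valued forms, we get
\[
\dim\cM^\lambda_{w'}(\rho)\le\sum_j\dim\cM^{\lambda_{Q_j}}_{w'}(Q_j)=\sum_{j\le j_0}\chi_{w'}(Q_j,\lambda_{Q_j})=\chi_{w'}(W_{j_0},\lambda).
\]
This is the inequality $\le$ in \eqref{formula}. The reverse inequality was noted in Section 3.1.
\end{proof}

\section{Limits of the theorem}

\subsection{Symmetric powers}

For irreducible $\rho$ of rank $<6$ with $T$ diagonal there are no exceptions \cite[Theorem 4.1]{Ga}. In higher rank, `almost all' cannot be improved to `all but finitely many'.

\begin{proposition}\label{sym}
For each $d\ge6$ there is an admissible $(\rho,w)$, with $\rho$ irreducible of rank $d$ and $T$ diagonal, which has infinitely many non-bijective exponents of trace $c_{(\rho,w)}$.
\end{proposition}

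\begin{proof}
Let $\rho_2$ be an irreducible 2-dimensional representation of $\mathrm{PSL}_2(\Z)$ in which $T$ is diagonal and the ratio of its eigenvalues is not a root of unity \cite[Section 4.2]{Ga}. The Zariski closure of its projective image is irreducible and contains a maximal torus. It is not the normaliser of that torus, since the conjugates of $T$ generate the image. So it is $\mathrm{PGL}_2$, and $\rho=\mathrm{Sym}^{d-1}\rho_2$ is irreducible.

The modular derivative raises weights by 2 and preserves each $\cL_\lambda$. It kills only constant vectors times powers of $\Delta$, so it is injective for irreducible multipliers of rank $>1$. Let $\kappa$ be an exponent for $\rho_2$. By \cite[Theorem 3.4]{Ga}, the two generator weights for $\kappa$ are incongruent mod 4 and sum to $12\Tr\kappa$. So there is a nonzero $F\in\cM^\kappa_{6\Tr\kappa-1}(\rho_2)$, and likewise a nonzero $F^*\in\cM^{-\kappa}_{-6\Tr\kappa-1}(\rho_2^*)$.

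Put $\lambda_i=(d-i)\kappa_1+(i-1)\kappa_2$ and $w=(d-1)(6\Tr\kappa-1)$. Then $F^{d-1}$ is a nonzero element of $\cM^\lambda_w(\rho)$. The form $\Delta\cdot(F^*)^{d-1}$ has weight $2-w-2(d-6)$, so its $(d-6)$th modular derivative is a nonzero element of $\cM^{1_d-\lambda}_{2-w}(\rho^*)$. By \eqref{index}, $\lambda$ is not normal, so $\cP_{\lambda-1_d}$ is neither injective nor surjective.

Put $\chi=\chi_w(\rho,\lambda)$. The exponent $\lambda-1_d+\chi e_1$ has trace $c_{(\rho,w)}$. Its principal part map is not injective if $\chi\le0$, and not surjective if $\chi\ge0$. Replacing $\kappa$ by $\kappa+n(e_1-e_2)$ changes neither $w$ nor $\chi$, and gives infinitely many such exponents.
\end{proof}

\subsection{The subgroup of index 2}

Unlike the index formula, Theorem \ref{main} does not extend to all genus-0 groups. Let $\Gamma^2$ be the kernel of the character $\varepsilon$ of $\Gamma$ of order 2. It has genus 0 and a single cusp, of width 2. Let $\rho$ be an irreducible representation of $\mathrm{PSL}_2(\Z)$ of odd rank $d\ge3$, with $T=e^{2\pi\Ii\lambda^0}$ diagonal. Since $d$ is odd, its restriction to $\Gamma^2$ is irreducible.

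The weakly holomorphic forms of weight 0 for the restriction make up $\cM^!_0(\rho)\oplus\cM^!_0(\varepsilon\otimes\rho)$. Measured in powers of $q$, its exponents are the $\lambda\in\lambda^0+\frac12\Z^d$. The principal part map for $\lambda$ is the direct sum of one for $\rho$ and one for $\varepsilon\otimes\rho$. The exponent of the first summand has trace $\Tr\lambda-r/2$, where $r$ counts the $i$ with $\lambda_i\notin\lambda^0_i+\Z$. So bijectivity determines $r$, whereas fixing $\Tr\lambda$ determines only its parity. Among the exponents of the correct trace, the bijective ones therefore have upper density at most
\[
2^{1-d}\binom{d}{\lfloor d/2\rfloor}\le\frac34 .
\]
The step of our proof which breaks down is \eqref{traces}, which used the elliptic point of order 2.

\subsection{Further remarks}

We have not found the true size of the exceptional set. The examples of Proposition \ref{sym} have at least a constant times $X$ exceptions in suitable boxes of side $X$. Our upper bound is $C_dX^{d-1-\delta}$, and we do not expect the value $\delta=4^{-d^2}$ to be optimal. Theorem \ref{main} also does not decide whether any one given exponent, such as the standard one, is exceptional. Finally, we do not know exactly which Fuchsian groups satisfy its analogue.

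\begin{thebibliography}{99}
\small

\bibitem{Ba} P. Bantay, ``The dimension of vector-valued modular forms of integer weight'', arXiv:1104.1278.

\bibitem{BG} P. Bantay and T. Gannon, ``Vector-valued modular functions for the modular group and the hypergeometric equation'', Commun. Number Theory Phys. 1 (2007); arXiv:0705.2467.

\bibitem{BGT} J. P. Bell, D. Ghioca and T. J. Tucker, ``The dynamical Mordell--Lang problem'', arXiv:1401.6659.

\bibitem{Bo} A. A. Bolibruch, ``The Riemann--Hilbert problem and Fuchsian differential equations on the Riemann sphere'', Proc. Intern. Congr. Math. (Z\"urich, 1994), Birkh\"auser, 1995, 1159--1168.

\bibitem{CF} L. Candelori and C. Franc, ``Vector-valued modular forms and the modular orbifold of elliptic curves'', Int. J. Number Theory 13 (2017) 39--63.

\bibitem{CC} E. Corel and E. Compoint, ``Stable flags and the Riemann--Hilbert problem'', arXiv:1003.5021.

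\bibitem{De} P. Deligne, \textit{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163 (Springer, 1970).

\bibitem{FM} C. Franc and G. Mason, ``On the structure of modules of vector-valued modular forms'', Ramanujan J. 47 (2018) 117--139; arXiv:1509.07494.

\bibitem{Ga} T. Gannon, ``The theory of vector-valued modular forms for the modular group'', arXiv:1310.4458.

\bibitem{GS} C. Gantz and B. Steer, ``Gauge fixing for logarithmic connections over curves and the Riemann--Hilbert problem'', arXiv:alg-geom/9504016.

\bibitem{He} J. Heintz, ``Definability and fast quantifier elimination in algebraically closed fields'', Theoret. Comput. Sci. 24 (1983) 239--277.

\bibitem{JM} M. Jimbo and T. Miwa, ``Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II'', Physica D 2 (1981) 407--448.

\bibitem{Ka} N. M. Katz, ``Nilpotent connections and the monodromy theorem: applications of a result of Turrittin'', Publ. Math. IH\'ES 39 (1970) 175--232.

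\bibitem{Ko} V. P. Kostov, ``Fuchsian linear systems on $\C\mathbb{P}^1$ and the Riemann--Hilbert problem'', C. R. Acad. Sci. Paris S\'er. I 315 (1992) 143--148.

\bibitem{LWZ} J. Li, H. Wang and B. Zhang, ``Free modules of vector-valued modular forms and applications to Jacobi forms'', arXiv:2610.39270.

\bibitem{Ma} C. Marks, ``Irreducible vector-valued modular forms of dimension less than six'', Illinois J. Math. 55 (2011) 1267--1297.

\bibitem{Si} C. T. Simpson, ``Harmonic bundles on noncompact curves'', J. Amer. Math. Soc. 3 (1990) 713--770.

\end{thebibliography}

\end{document}
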